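\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]

\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]

\numberwithin{equation}{section}

\def\R{\mathbb{R}}

\begin{document}

\title[Isometric Immersions via Asymptotic Coordinates]
{Isometric Immersions of Catenoid and Helicoid Type Metrics via Asymptotic Coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Cauchy problem for the Gauss-Codazzi equations is considered for negatively curved metrics of catenoid type and of helicoid type. Cao, Huang and Wang solved it for large $L^\infty$ data by vanishing viscosity and compensated compactness. A short direct proof of their result is given here. In asymptotic coordinates the problem becomes a system of Volterra equations, which is solved for measurable data by one application of the contraction principle. A Lipschitz change of variables then produces the weak solution. No regularization, entropy estimate or weak limit is involved, and the two types of metrics are treated together.
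\end{abstract}

\maketitle

\section{Introduction}\label{S1}

To realize a two-dimensional Riemannian metric by a surface in $\R^3$, one has to find a second fundamental form that solves the Gauss-Codazzi equations (cf. \cite{HH}). By a theorem of Mardare \cite{Mardare}, a bounded weak solution is enough, and the surface is then of class $C^{1,1}$. For negative Gauss curvature the equations are quasilinear and hyperbolic. Hong in \cite{Hong} found global smooth solutions when the curvature decays fast enough. Chen-Slemrod-Wang in \cite{CSW} brought compensated compactness to the problem and constructed bounded weak solutions for metrics of catenoid type, and Christoforou in \cite{Christoforou} constructed solutions of small total variation. Further classes of metrics have been treated by compensated compactness in \cite{CHW, CHW2, CS, Li20}, and recently by Li in \cite{Li26}, where unbounded solutions are allowed.

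We are concerned with the main result of Cao-Huang-Wang \cite[Theorems 5.1 and 5.2]{CHW}. It deals with the catenoid type metrics
$$ds^2=E(y)dx^2+cE(y)dy^2,\qquad K=-k_0E^{-\beta^2},\quad \beta\ge\sqrt2,$$
and the helicoid type metrics
$$ds^2=E(y)dx^2+dy^2,\qquad K=-k_0E^{a},\quad a\le-2,$$
where $c,k_0>0$ and $E'<0$ for $y<0$. It states that a bounded weak solution exists on any strip $\R\times[-y_0,0]$ if the two initial Riemann invariants are bounded, have fixed opposite signs, and stay away from zero. The proof in \cite{CHW} mollifies the data, adds viscosity, finds invariant regions from the zero sets of two cubic polynomials, and solves the parabolic system globally. It then derives $H^{-1}$ compactness from an entropy estimate and passes to the limit by compensated compactness.

Our purpose is to prove the same result without these tools. We use the asymptotic curves of the unknown surface as coordinate lines. In these coordinates the equations are integral equations that contain no derivative of the data, so the contraction principle applies directly to bounded measurable data. The bounds come from scalar differential inequalities on the coordinate lines. The Gauss equation holds identically, and each Codazzi equation follows from an integration by parts. Besides elementary real analysis, the construction of the weak solution uses only the change of variables formula for Lipschitz maps. The curvature laws above are needed only to know that $E$ is nonincreasing and $E\sqrt{-K}$ is nondecreasing.

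The ingredients have earlier sources. Asymptotic coordinates were used in the bending problem by Darboux \cite{Darboux}, and the equations for the Riemann invariants are due to Rozhdestvenskii \cite{Roz}. The division of the invariants by $\sqrt{-K}$ is taken from \cite{CHW3}, and monotonicity of $E\sqrt{-K}$ appears as a hypothesis in \cite{CHW2, Li26}. The closest model for our argument is the work of Bressan-Zheng \cite{BZ} on the variational wave equation. They solve a semilinear system with rough data in characteristic coordinates, by contraction in a weighted norm, and transform back to get a weak solution. Changes of coordinates also give weak solutions of linearly degenerate systems without source terms \cite{LPR}. Derfner-Kupferman-Maor in \cite{DKM} build local $C^{1,1}$ immersions by gluing classical solutions of semilinear characteristic problems. What we add is that, in the setting of \cite{CHW}, the asymptotic coordinates exist globally and do not degenerate, even for discontinuous data.

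Section \ref{S2} puts the Gauss-Codazzi system in a normal form. Section \ref{S3} solves the integral equations and gives the $L^\infty$ estimate. Section \ref{S4} returns to the original coordinates, and Section \ref{S5} states and proves the theorems.

\bigskip

\section{Reformulation of the Gauss-Codazzi System}\label{S2}

Fix $y_0>0$. On $\Omega=\R\times[-y_0,0]$ consider a metric
\begin{equation}\label{metric}
ds^2=E(y)dx^2+G(y)dy^2\quad\text{with Gauss curvature}\quad K=-\gamma(y)^2.
\end{equation}
As in \cite{CHW}, the functions $E,G,\gamma$ are positive and of class $C^{1,1}$. Write the second fundamental form as $\sqrt{EG}\,(Ldx^2+2Mdxdy+Ndy^2)$. The Gauss-Codazzi system for \eqref{metric} is then
\begin{equation}\label{GC}
\begin{cases}
\displaystyle L_y-M_x=-\frac{G'}{2G}L+\frac{E'}{2G}N,\\[8pt]
\displaystyle M_y-N_x=-\frac{E'}{E}M,\\[8pt]
LN-M^2=-\gamma^2.
\end{cases}
\end{equation}
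The initial data are measurable functions, given in terms of $u=-M/L$ and $v=\gamma/L$:
\begin{equation}\label{ini}
(u,v)|_{y=-y_0}=(\bar u_0,\bar v_0),\quad\text{that is,}\quad
(L,M)|_{y=-y_0}=\frac{\gamma(-y_0)}{\bar v_0}\,(1,-\bar u_0).
\end{equation}
An equation $U_y-V_x=S$ with initial value $U_0$ is said to hold weakly if
$$\iint_\Omega(U\phi_y-V\phi_x+S\phi)\,dxdy+\int_\R U_0(x)\phi(x,-y_0)\,dx=0$$
for all $\phi\in C^1_c(\R\times[-y_0,0))$. A \emph{weak solution} of \eqref{GC}--\eqref{ini} is a triple $L,M,N\in L^\infty(\Omega)$ that satisfies the first two equations in this sense and the third almost everywhere.

The first two equations of \eqref{GC} can be written as
$$(\sqrt G L)_y-(\sqrt G M)_x=\frac{E'}{2\sqrt G}N,\qquad (EM)_y-(EN)_x=0.$$
Put $\theta=\gamma\sqrt G$, and introduce a new time $t\in[0,T]$ and new unknowns $\ell,m,n$ by
\begin{equation}\label{scale}
t=\int_{-y_0}^y\theta(\sigma)\,d\sigma,\qquad L=\frac{\ell}{\sqrt G},\qquad M=\gamma m,\qquad N=\gamma\theta n.
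\end{equation}
Since $\partial_y=\theta\partial_t$, system \eqref{GC} takes the normal form
\begin{equation}\label{NF}
\ell_t-m_x=-B(t)n,\qquad m_t-n_x=-2A(t)m,\qquad \ell n-m^2=-1,
\end{equation}
with the Lipschitz coefficients
$$A=\frac{(\gamma E)'}{2\theta\gamma E},\qquad B=-\frac{\gamma^2E'}{2\theta}.$$
Primes always denote $d/dy$. The change of time and the factors in \eqref{scale} are $C^1$, so weak solutions of \eqref{NF} correspond to weak solutions of \eqref{GC}.

From now on we assume that
\begin{equation}\label{mono}
E'\le0\quad\text{and}\quad(\gamma E)'\ge0\qquad\text{on }[-y_0,0].
\end{equation}
This says that $A,B\ge0$. We extend $A$ and $B$ to nonnegative Lipschitz functions on $\R$ with compact support, and we shall solve \eqref{NF} on the whole half-plane $H=\{(x,t):t\ge0\}$.

The last equation of \eqref{NF} holds identically if
\begin{equation}\label{lmn}
\ell=\frac{2}{r+s},\qquad m=\frac{s-r}{r+s},\qquad n=-\frac{2rs}{r+s},\qquad r,s>0.
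\end{equation}
In terms of $r$ and $s$,
\begin{equation}\label{uv}
u+v=\theta r,\qquad u-v=-\theta s.
\end{equation}
Finally, set
\begin{equation}\label{f}
f(t,r,s)=A(t)(s-r)-B(t)r^2s.
\end{equation}

\begin{Remark}
The following computation explains the system solved in Section \ref{S3}; it is not used in the proofs. For smooth solutions, \eqref{NF} reads
$$r_t-sr_x=f(t,r,s),\qquad s_t+rs_x=f(t,s,r).$$
The characteristics, with speeds $r$ and $-s$, are the asymptotic curves. Label a point $(x,t)$ by the points $\xi\le\eta$ at which the two characteristics through it meet the initial line, and put $p=t_\eta$, $q=-t_\xi$. Then $x_\eta=rp$ and $x_\xi=sq$. The two equations above and the equality of the mixed derivatives of $x$ and $t$ give
$$-r_\xi=qf(t,r,s),\qquad s_\eta=pf(t,s,r),\qquad -p_\xi=q_\eta=B(t)rspq.$$
On the diagonal $x=\xi=\eta$ and $t=0$, which forces $p=q=1/(r+s)$ there.
\end{Remark}

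\bigskip

\section{$L^\infty$ Solutions in Asymptotic Coordinates}\label{S3}

Let $r_0,s_0$ be Borel functions on $\R$ such that, for some constant $R\ge1$,
\begin{equation}\label{data}
1/R\le r_0,\,s_0\le R,
\end{equation}
and put $\rho=1/(r_0+s_0)$. On $D=\{(\xi,\eta):\xi\le\eta\}$ we look for five functions $r,s,p,q,t$ with
\begin{equation}\label{V}
\begin{aligned}
r(\xi,\eta)&=r_0(\eta)+\int_\xi^\eta\big[qf(t,r,s)\big](\sigma,\eta)\,d\sigma,\\
s(\xi,\eta)&=s_0(\xi)+\int_\xi^\eta\big[pf(t,s,r)\big](\xi,\sigma)\,d\sigma,\\
p(\xi,\eta)&=\rho(\eta)+\int_\xi^\eta h(\sigma,\eta)\,d\sigma,\\
q(\xi,\eta)&=\rho(\xi)+\int_\xi^\eta h(\xi,\sigma)\,d\sigma,\\
t(\xi,\eta)&=\int_\xi^\eta p(\xi,\sigma)\,d\sigma,
\end{aligned}
\end{equation}
where $h=B(t)rspq$. Set
$$W(\tau)=\exp\int_0^\tau(A+R^2B)(\sigma)\,d\sigma,\qquad \Lambda=W(+\infty)<\infty.$$

\begin{Lemma}\label{L1}
System \eqref{V} has a Borel solution such that, everywhere in $D$,
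\begin{equation}\label{bounds}
\frac1{R\Lambda}\le r,\,s\le R,\qquad \frac1{2R}\le p,\,q\le R\Lambda,
\end{equation}
and
\begin{equation}\label{t}
t(\xi,\eta)=\int_\xi^\eta p(\xi,\sigma)\,d\sigma=\int_\xi^\eta q(\sigma,\eta)\,d\sigma.
\end{equation}
\end{Lemma}

\begin{proof}
\emph{Step 1.} We first solve a truncated system. In the first four integrands of \eqref{V}, replace $r,s$ by the nearest points $\hat r,\hat s$ of $[0,R]$, and $p,q$ by the nearest points $\hat p,\hat q$ of $[0,R\Lambda]$. In particular $h$ becomes $\hat h=B(t)\hat r\hat s\hat p\hat q$. All five integrands are now globally Lipschitz functions of $U=(r,s,p,q,t)\in\R^5$, with some constant $\kappa>0$ for the maximum norm. Consider the Banach space of Borel maps $U:D\to\R^5$ with
$$\|U\|=\sup_D e^{-2\kappa(\eta-\xi)}|U(\xi,\eta)|<\infty.$$
The right side of the truncated system is bounded when $U=0$, and
$$\kappa\int_0^{\eta-\xi}e^{2\kappa\sigma}d\sigma\le\tfrac12e^{2\kappa(\eta-\xi)}.$$
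Hence the right side maps this space into itself and contracts distances by the factor $1/2$. Let $U$ be its fixed point.

\emph{Step 2.} We show that $U$ satisfies \eqref{bounds} and \eqref{t}. The truncation then has no effect, and $U$ solves \eqref{V}.

Since $\hat h\ge0$, we have $p,q\ge1/(2R)$. By Fubini's theorem, both integrals in \eqref{t} are equal to
$$\int_\xi^\eta\rho(\sigma)\,d\sigma+\iint_{\xi\le\xi'\le\eta'\le\eta}\hat h(\xi',\eta')\,d\xi'd\eta',$$
so \eqref{t} holds.

Fix $\xi$. Then $s,q,t$ are locally Lipschitz functions of $\eta\ge\xi$, and for almost every $\eta$,
$$s_\eta=\hat p\,\big(A(t)(\hat r-\hat s)-B(t)\hat s^2\hat r\big),\qquad q_\eta=\hat h,\qquad t_\eta=p\ge\hat p.$$
We see that $s_\eta\le0$ where $s\ge R$, and $s_\eta\ge0$ where $s\le0$. Therefore $s$ stays in $[0,R]$. The same equations now give
$$s_\eta\ge-\big(A(t)+R^2B(t)\big)t_\eta\,s,\qquad q_\eta\le R^2B(t)\,t_\eta\,q.$$
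Thus $sW(t)$ is nondecreasing and $q/W(t)$ is nonincreasing in $\eta$. Comparing with their values at $\eta=\xi$, we get
$$s\ge\frac{s_0(\xi)}{\Lambda}\ge\frac1{R\Lambda},\qquad q\le\rho(\xi)\Lambda\le R\Lambda.$$
For $r$ and $p$, fix $\eta$ and let $\xi$ decrease from $\eta$. By \eqref{t} we have $-t_\xi=q\ge\hat q$, so the same argument applies with $-\partial_\xi$ in place of $\partial_\eta$ and with $(r,p)$ and $(s,q)$ interchanged.
\end{proof}

\bigskip

\section{Return to the Original Coordinates}\label{S4}

Let $r,s,p,q,t$ be given by Lemma \ref{L1}. The functions $r,p$ are Lipschitz in $\xi$, and $s,q$ are Lipschitz in $\eta$. From \eqref{V}, \eqref{f} and the product rule,
\begin{equation}\label{hk}
-p_\xi=q_\eta=h,\qquad (rp)_\xi=(sq)_\eta=k,\qquad\text{where } k=A(t)(r-s)pq.
\end{equation}
Here each derivative has the stated value almost everywhere on every line in its own direction. Define
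\begin{equation}\label{x}
x(\xi,\eta)=\xi+\int_\xi^\eta(rp)(\xi,\sigma)\,d\sigma=\eta-\int_\xi^\eta(sq)(\sigma,\eta)\,d\sigma.
\end{equation}
The two expressions agree. Indeed, if we express $rp$ and $sq$ by \eqref{hk} and add the two integrals, the double integrals of $k$ cancel, and what remains is $\int_\xi^\eta(r_0+s_0)\rho\,d\sigma=\eta-\xi$.

\begin{Lemma}\label{L2}
The map $X=(x,t)$ is a Lipschitz homeomorphism of $D$ onto $H$, with $X(\xi,\xi)=(\xi,0)$. Its Jacobian is $J=(r+s)pq$ almost everywhere.
\end{Lemma}

\begin{proof}
By \eqref{t}, \eqref{x} and \eqref{bounds}, $X$ is Lipschitz, $X(\xi,\xi)=(\xi,0)$, and
\begin{equation}\label{DX}
x_\xi=sq,\qquad x_\eta=rp,\qquad t_\xi=-q,\qquad t_\eta=p.
\end{equation}
This gives the formula for $J$.

Fix $\tau\ge0$. Since $p\ge1/(2R)$, for each $\xi$ there is exactly one $\eta\ge\xi$ with $t(\xi,\eta)=\tau$. If $(\xi_1,\eta_1)$ and $(\xi_2,\eta_2)$ are two such points and $\xi_1<\xi_2$, then
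$$\int_{\xi_1}^{\xi_2}q(\sigma,\eta_2)\,d\sigma=t(\xi_1,\eta_2)-\tau=\int_{\eta_1}^{\eta_2}p(\xi_1,\sigma)\,d\sigma.$$
By \eqref{bounds}, $\eta_2-\eta_1$ lies between two fixed positive multiples of $\xi_2-\xi_1$. The same is then true of
$$x(\xi_2,\eta_2)-x(\xi_1,\eta_1)=\int_{\eta_1}^{\eta_2}(rp)(\xi_1,\sigma)\,d\sigma+\int_{\xi_1}^{\xi_2}(sq)(\sigma,\eta_2)\,d\sigma.$$
So on the level set $\{t=\tau\}$, $x$ is an increasing bi-Lipschitz function of $\xi\in\R$, and it takes every real value exactly once. Hence $X:D\to H$ is bijective. Finally, \eqref{x} and \eqref{t} give
\begin{equation}\label{cone}
\xi\le x\le\eta\le\xi+2Rt.
\end{equation}
Thus $X$ is proper, and its inverse is continuous.
\end{proof}

By means of $X^{-1}$ we now regard $r$ and $s$ as Borel functions on $H$.

\begin{Lemma}\label{L3}
The functions $\ell,m,n$ defined by \eqref{lmn} form a bounded weak solution of \eqref{NF} on $H$, with the initial values $\ell_0=2\rho$ and $m_0=(s_0-r_0)\rho$.
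\end{Lemma}

\begin{proof}
The functions are bounded by \eqref{bounds}, and $\ell n-m^2=-1$ by \eqref{lmn}. Let $\phi\in C^1_c(H)$. Then $\Phi=\phi\circ X$ is Lipschitz and has compact support in $D$. By \eqref{DX},
$$\Phi_\eta=p(r\phi_x+\phi_t),\qquad \Phi_\xi=q(s\phi_x-\phi_t).$$
Since $(\ell,m,n)J=(2,\,s-r,\,-2rs)\,pq$, we obtain, using \eqref{hk},
\begin{align*}
(\ell\phi_t-m\phi_x-Bn\phi)J&=q\Phi_\eta-p\Phi_\xi+2h\Phi=(q\Phi)_\eta-(p\Phi)_\xi,\\
(m\phi_t-n\phi_x-2Am\phi)J&=sq\Phi_\eta+rp\Phi_\xi+2k\Phi=(sq\Phi)_\eta+(rp\Phi)_\xi.
\end{align*}
Integrate these identities over $D$. On the left we use the formula
$$\iint_D(g\circ X)\,|J|\,d\xi d\eta=\iint_{X(D)}g\,dxdt,$$
which holds for every injective Lipschitz map $X$ and every integrable Borel function $g$ (see \cite[Section 3.3]{EG}). On the right, each product is Lipschitz in the variable in which it is differentiated. Integrating first in that variable leaves only its value on the diagonal, with a minus sign for $\eta$ and a plus sign for $\xi$. On the diagonal $p=q=\rho$, $r=r_0$ and $s=s_0$. Therefore
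\begin{align*}
\iint_H(\ell\phi_t-m\phi_x-Bn\phi)\,dxdt&=-\int_\R2\rho\,\phi(x,0)\,dx,\\
\iint_H(m\phi_t-n\phi_x-2Am\phi)\,dxdt&=-\int_\R(s_0-r_0)\rho\,\phi(x,0)\,dx.
\end{align*}
These are the weak forms of the first two equations of \eqref{NF}.
\end{proof}

\bigskip

\section{Main Theorems and Proofs}\label{S5}

We recall the two classes of metrics from \cite{CHW}. In both of them $k_0>0$ is a constant, $E>0$, and $E'(y)<0$ for $y<0$.

\begin{Definition}\label{def1}
The metric \eqref{metric} is a \emph{catenoid metric} if $G=cE$ and $K=-k_0E^{-\beta^2}$ for constants $c>0$ and $\beta\ge\sqrt2$.
\end{Definition}

\begin{Definition}\label{def2}
The metric \eqref{metric} is a \emph{helicoid metric} if $G=1$ and $K=-k_0E^{a}$ for a constant $a\le-2$.
\end{Definition}

The next statement contains Theorems 5.1 and 5.2 of \cite{CHW}.

\begin{Theorem}\label{Th1}
Let $y_0>0$. Let \eqref{metric} be a catenoid metric, a helicoid metric, or any other metric of that form satisfying \eqref{mono}. Suppose that $\bar u_0+\bar v_0$ and $\bar u_0-\bar v_0$ are bounded and measurable, and that
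$$\inf_{\R}\,(\bar u_0+\bar v_0)>0,\qquad \sup_{\R}\,(\bar u_0-\bar v_0)<0.$$
Then the Cauchy problem \eqref{GC}--\eqref{ini} has a weak solution $(L,M,N)\in L^\infty(\Omega)$ on $\Omega=\R\times[-y_0,0]$.
\end{Theorem}

\begin{proof}
\emph{Step 1.} For a catenoid metric $\gamma E=\sqrt{k_0}\,E^{1-\beta^2/2}$, and for a helicoid metric $\gamma E=\sqrt{k_0}\,E^{1+a/2}$. Both exponents are nonpositive and $E'\le0$. So \eqref{mono} holds in all cases.

\emph{Step 2.} In accordance with \eqref{uv}, put
$$r_0=\frac{\bar u_0+\bar v_0}{\theta(-y_0)},\qquad s_0=\frac{\bar v_0-\bar u_0}{\theta(-y_0)}.$$
After a change on a null set, these are Borel functions satisfying \eqref{data} for some $R$. Lemma \ref{L3} provides a bounded weak solution of \eqref{NF}. We restrict it to $0\le t\le T$ and define $L,M,N$ by \eqref{scale}. This gives a bounded weak solution of \eqref{GC}. With $G$ and $\gamma$ evaluated at $-y_0$, its initial values are
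$$\frac{\ell_0}{\sqrt G}=\frac{\gamma}{\bar v_0},\qquad \gamma m_0=-\frac{\gamma\bar u_0}{\bar v_0},$$
as required in \eqref{ini}.
\end{proof}

The immersion is obtained from the weak solution in the same way as in \cite{CHW}.

\begin{Theorem}\label{Th2}
Under the assumptions of Theorem \ref{Th1}, the interior of $\Omega$ with the metric \eqref{metric} has a $C^{1,1}_{loc}$ isometric immersion into $\R^3$ with second fundamental form $\sqrt{EG}\,(Ldx^2+2Mdxdy+Ndy^2)$.
\end{Theorem}

\begin{proof}
Mardare \cite{Mardare} proved the following. On a connected and simply connected open subset of $\R^2$, let a positive definite form of class $W^{1,\infty}_{loc}$ and a symmetric form of class $L^\infty_{loc}$ satisfy the Gauss-Codazzi equations in the sense of distributions. Then they are the first and second fundamental forms of an immersion of class $W^{2,\infty}_{loc}=C^{1,1}_{loc}$. Apply this to the solution given by Theorem \ref{Th1}.
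\end{proof}

\begin{Remark}
The initial data are also attained strongly: $(u,v)(\cdot,y)\to(\bar u_0,\bar v_0)$ in $L^1_{loc}(\R)$ as $y\downarrow-y_0$. To see this, let $\eta_\tau(x)$ be the second component of $X^{-1}(x,\tau)$. By \eqref{cone} and the first equation of \eqref{V},
$$|\eta_\tau(x)-x|\le2R\tau,\qquad |r(x,\tau)-r_0(\eta_\tau(x))|\le C\tau.$$
Moreover $r_0\circ\eta_\tau\to r_0$ in $L^1_{loc}$ as $\tau\downarrow0$. This is clear for a continuous function in place of $r_0$. It follows for $r_0$ by density, because the proof of Lemma \ref{L2} shows that the maps $\eta_\tau$ are bi-Lipschitz uniformly in $\tau$. The same argument applies to $s$, and \eqref{uv} gives the claim.
\end{Remark}

\begin{Remark}
The two variants noted at the end of \cite{CHW} follow by symmetry. Replacing $(L,M,N)$ by $(-L,-M,-N)$ preserves \eqref{GC} and changes $(u,v)$ into $(u,-v)$. So the theorems also hold for bounded data with $\sup(\bar u_0+\bar v_0)<0<\inf(\bar u_0-\bar v_0)$. If the metric is even in $y$, then $(L,-M,N)(x,-y)$ solves \eqref{GC} on $\R\times[0,y_0]$.
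\end{Remark}

\bigskip

\end{document}
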